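\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}

\title{Chains of twists for classical Lie algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulish, Lyakhovsky and del Olmo showed that the extended Jordanian twists
attached to a nested sequence of Lie algebras of type $A$, $B$ or $D$
multiply to a twist. We give a short self-contained proof. The twist
equation for one link of the chain, with all its factors at once, reduces
to a rescaling and one commutator. No twisted coproduct is computed, and
the Jordanian twist is not assumed. A single bracket formula then treats
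the three series together. Incomplete chains and independent deformation
parameters are included.
\end{abstract}

\section{Introduction}

Twisting turns an enveloping algebra $U(\g)$ into a triangular Hopf algebra
\cite{D}. The basic non-abelian example is the Jordanian twist \cite{GGS,O}
\[
\exp(H\otimes\sigma),\qquad \sigma=\ln(1+\xi E),\qquad [H,E]=E .
\]
In \cite{KLM} it was extended by factors
$\exp(\xi A\otimes Be^{-\beta\sigma})$ with $[A,B]=E$. The main theorem of
\cite{KLO} concerns the sequences
\[
sl(N)\supset sl(N-2)\supset\cdots,\qquad
so(M)\supset so(M-4)\supset\cdots .
\]
Each term carries an extended twist $\F^{(k)}$, which we call a link, and
the theorem says that every chain $\F^{(k)}\cdots\F^{(1)}\F^{(0)}$ is again
a twist. Chains were later constructed for symplectic algebras \cite{AKL}
and for superalgebras \cite{T}; a recent account of their factors is
in \cite{G}.

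The shortest earlier proof known to us combines \cite{KLM} with \cite{KLO}.
It starts from the Jordanian twist and the fact that $\sigma$ is primitive
after twisting. It then finds the twisted coproducts of $B$ and
$Be^{-\sigma}$, verifies two factorization equations, and attaches the
extension factors one at a time. (The first steps can also be done with
group $1$-cocycles; see \cite[Sec.~6]{KLM} and \cite{M}.) Finally, for each
series it lists the roots involved, normalizes the root vectors, and
identifies the representations that they span.

Here these steps are replaced by two observations. First, with the
Jordanian factor written on the left, each side of the twist equation
reaches the same expression after a single conjugation. Second, a link of
$sl(N)$ is part of a link of $so(2N)$, so that one formula for the bracket
of $so(M)$ gives all the relations for all three series.

Two ingredients are borrowed. The reordered form (\ref{left}) of a link
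appears in \cite{KLM}. The principle that an invariant link can be followed
by a twist of the smaller algebra is that of \cite{KLO}. Both are proved
below.

Section 2 fixes the notation. Section 3 treats one link and Section 4
products of twists. The theorem is proved in Section 5. Symplectic algebras
are discussed in Section 6 and the example of $so(9)$ in Section 7. We
finish with remarks on parameters and on related ideas.

\section{Basic definitions}

Let $\A$ be a complex Hopf algebra. Numerical subscripts denote tensor
positions: for instance $H_1=H\otimes1\otimes1$ and $\F_{23}=1\otimes\F$ in
$\A^{\otimes3}$. We also write $\F_{12,3}=(\Delta\otimes\id)\F$ and
$\F_{1,23}=(\id\otimes\Delta)\F$. An invertible element
$\F\in\A\otimes\A$ is a \emph{twist} if
$(\epsilon\otimes\id)\F=(\id\otimes\epsilon)\F=1$ and
\begin{equation}\label{TE}
\F_{12}\,\F_{12,3}=\F_{23}\,\F_{1,23}.
\end{equation}
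A twist of a Hopf subalgebra is a twist of the whole algebra.

For $\A=U(\g)$ the coproduct is always the primitive one, and we work with
formal power series in the deformation parameters. If $u$ is a series with
constant term $1$ that commutes with $D$, put $u^D=\exp(D\ln u)$. If $u$
also commutes with $X$, the formula $e^{-Y}Xe^{Y}=e^{-\mathrm{ad}\,Y}X$ gives
\begin{equation}\label{scale}
[D,X]=cX\quad\Longrightarrow\quad u^{-D}Xu^{D}=u^{-c}X
\qquad(c\in\mathbb C).
\end{equation}

\section{Extended twists}

Let a Lie algebra $\g$ contain elements $H,E,A_i,B_i$, where $i$ runs over
a finite and possibly empty set, such that
\begin{equation}\label{rel}
\begin{gathered}{}
[H,E]=E,\qquad [H,A_i]=\alpha A_i,\qquad [H,B_i]=\beta B_i,\qquad
\alpha+\beta=1,\\
[A_i,B_j]=\delta_{ij}E,\qquad [A_i,A_j]=[B_i,B_j]=[E,A_i]=[E,B_i]=0 .
\end{gathered}
\end{equation}
With $\sigma=\ln(1+\xi E)$, the corresponding \emph{link} is
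\begin{equation}\label{link}
\F=\Big(\prod_i\exp\big(\xi A_i\otimes B_ie^{-\beta\sigma}\big)\Big)
\exp(H\otimes\sigma).
\end{equation}
The exponents in the product commute. Put $\Omega=\xi\sum_iA_i\otimes B_i$.
Since $[H_1,\Omega]=\alpha\Omega$, rule (\ref{scale}) moves the last factor
to the left and gives
\begin{equation}\label{left}
\F=(1+\xi E_2)^{H_1}\exp\frac{\Omega}{1+\xi E_2}.
\end{equation}

\begin{proposition}\label{one}
The link $\F$ is a twist of $U(\g)$.
\end{proposition}

\begin{proof}
Invertibility and the counit conditions are clear from (\ref{left}). Put
\[
u=1+\xi E_3,\qquad w=1+\xi E_2+\xi E_3 .
\]
These elements commute with each other, with $H_1$ and with all
$\Omega_{ij}$, and $u$ commutes with $H_2$. By (\ref{rel}), $\Omega_{13}$
commutes with $\Omega_{12}$ and $\Omega_{23}$, while
\begin{equation}\label{comm}
[\Omega_{23},\Omega_{12}]=\xi E_2\,\Omega_{13}=(w-u)\,\Omega_{13}.
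\end{equation}

\emph{Left side of (\ref{TE}).} Let $D=H_1+H_2$. Then $[D,H_1]=0$,
$[D,E_2]=E_2$ and $[D,\Omega_{12}]=\Omega_{12}$. By (\ref{scale}), moving
$u^D$ to the left through $\F_{12}$ divides $E_2$ and $\Omega_{12}$ by $u$.
As $1+\xi E_2/u=w/u$, we get
\begin{align*}
\F_{12}\F_{12,3}
&=\F_{12}\;u^{D}\,e^{(\Omega_{13}+\Omega_{23})/u}\\
&=u^{D}\,(w/u)^{H_1}\,e^{\Omega_{12}/w}\,e^{(\Omega_{13}+\Omega_{23})/u}\\
&=u^{H_2}w^{H_1}\,e^{\Omega_{12}/w+\Omega_{13}/u}\,e^{\Omega_{23}/u}.
\end{align*}

\emph{Right side.} The element $\Omega_{23}$ commutes with $w^{H_1}$ and
with the commutator (\ref{comm}). Hence moving $e^{\Omega_{23}/u}$ to the
right only adds $(w-u)\Omega_{13}/u$ to $\Omega_{12}$, and
\begin{align*}
\F_{23}\F_{1,23}
&=u^{H_2}e^{\Omega_{23}/u}\;w^{H_1}e^{(\Omega_{12}+\Omega_{13})/w}\\
&=u^{H_2}w^{H_1}\,e^{\Omega_{12}/w+\Omega_{13}/u}\,e^{\Omega_{23}/u}.
\qedhere
\end{align*}
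\end{proof}

The Jordanian twist is the case $\Omega=0$.

\section{Sequences of twists}

The following criterion is Proposition 2 of \cite{KLO}. Its proof is
standard.

\begin{proposition}\label{two}
Let $\A_0\supset\A_1\supset\dots\supset\A_k$ be Hopf algebras and let
$\F^{(j)}$ be a twist of $\A_j$. Suppose that for $j<k$ it commutes with
every element of $\Delta(\A_{j+1})$. Then $\F^{(k)}\cdots\F^{(0)}$ is a
twist of $\A_0$.
\end{proposition}

\begin{proof}
By induction on $k$, the product $\G=\F^{(k)}\cdots\F^{(1)}$ is a twist of
$\A_1$. Put $\F=\F^{(0)}$. Then $\F_{12}$ commutes with $\G_{12,3}$, and
$\F_{23}$ commutes with $\G_{1,23}$. Therefore
\begin{align*}
(\G\F)_{12}(\G\F)_{12,3}&=\G_{12}\G_{12,3}\,\F_{12}\F_{12,3}\\
&=\G_{23}\G_{1,23}\,\F_{23}\F_{1,23}=(\G\F)_{23}(\G\F)_{1,23}.
\end{align*}
Invertibility and the counit conditions pass to products.
\end{proof}

\section{Chains}

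Let $W$ have the basis $v_{\pm1},\dots,v_{\pm N}$, supplemented by $v_0$ in
the series $B$, and the symmetric form $(v_i,v_j)=\delta_{i,-j}$. The
algebra $so(W)$ is spanned by the operators
$M(x,y)\colon z\mapsto(y,z)x-(x,z)y$. They satisfy $M(x,x)=0$ and, since
the form is invariant,
\begin{equation}\label{br}
[X,M(x,y)]=M(Xx,y)+M(x,Xy),\qquad X\in so(W).
\end{equation}
Put $L_{ij}=M(v_i,v_{-j})$, so that
$L_{ij}v_l=\delta_{jl}v_i-\delta_{i,-l}v_{-j}$. For a set $I$ of indices
with $I=-I$, the $L_{ij}$ with $i,j\in I$ span $\g(I)=so(|I|)$. For a set
$I$ of positive indices they are the matrix units of $gl(|I|)$, and we put
$\g(I)=sl(|I|)$.

Start from
\[
I_0=\{1,\dots,N\},\qquad\{0,\pm1,\dots,\pm N\},\qquad\{\pm1,\dots,\pm N\}
\]
for $A_{N-1}$, $B_N$, $D_N$ respectively. For
$k=0,\dots,p=\lfloor N/2\rfloor-1$ choose nonzero indices $a_k,b_k\in I_k$
with $a_k\ne\pm b_k$, and put $I_{k+1}=I_k\setminus\{\pm a_k,\pm b_k\}$.
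The algebras $\g_k=\g(I_k)$ form the sequences of the Introduction. With
$a=a_k$ and $b=b_k$, define elements of $\g_k$ by
\begin{equation}\label{gens}
H=\tfrac12(L_{aa}-L_{bb}),\quad E=L_{ab},\quad A_i=L_{ai},\quad B_i=L_{ib}
\qquad(i\in I_{k+1}).
\end{equation}
Let $\F^{(k)}$ be the element (\ref{link}) built from them, with
$\beta=\frac12$ and its own parameter $\xi=\xi_k$.

These are the links of \cite{KLO}. Indeed, $L_{ij}$ has weight $e_i-e_j$,
where $e_{-i}=-e_i$ and $e_0=0$. Take $a_k=2k+1$, with $b_k=2k+2$ in the
series $A$ and $b_k=-(2k+2)$ in the series $B$ and $D$. Then $E$ belongs to
the initial root $e_{2k+1}\mp e_{2k+2}$, and $H$ is half of its coroot. The
$A_i$ and the $B_i$ belong to the two sets of constituent roots, called
$\pi_k'$ and $\pi_k''$ in \cite{KLO}. Any other normalization of the root
vectors that obeys (\ref{rel}) multiplies $E$ and all $A_i\otimes B_i$ by
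one constant, so it only rescales $\xi_k$.

\begin{theorem}
Let $\g_0$ be of type $A$, $B$ or $D$, and let $0\le k\le p$.
\begin{enumerate}
\item[(i)] The link $\F^{(k)}$ commutes with $\Delta(X)$ for all
$X\in U(\g_{k+1})$.
\item[(ii)] The chain $\F^{(k)}\cdots\F^{(1)}\F^{(0)}$ is a twist of
$U(\g_0)$. It remains a twist if any of the extension factors of its
leftmost link are omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=v_a$ and $y=v_{-b}$, and let $i,j$ run over $I_{k+1}$. Then
\[
E=M(x,y),\qquad A_i=M(x,v_{-i}),\qquad B_i=M(v_i,y).
\]
The vectors $x,y$ are isotropic, and orthogonal to each other and to all
$v_{\pm i}$. Hence $A_i$ and $B_i$ kill $x$ and $y$, so by (\ref{br}) they
commute with $E$. Moreover $A_iv_{\pm j}=(v_{-i},v_{\pm j})\,x$ and
$B_iv_j\in\mathbb Cy$, so (\ref{br}) gives
\[
[A_i,B_j]=\delta_{ij}E,\quad [A_i,A_j]\in\mathbb C\,M(x,x)=0,\quad
[B_i,B_j]\in\mathbb C\,M(y,y)=0 .
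\]
Finally, $H$ multiplies $x$ and $y$ by $\frac12$ and kills all $v_{\pm i}$.
Thus (\ref{rel}) holds with $\alpha=\beta=\frac12$. By
Proposition~\ref{one}, $\F^{(k)}$ is a twist of $U(\g_k)$, and it stays one
when $i$ is restricted to a subset of $I_{k+1}$.

An element $X\in\g_{k+1}$ kills $v_{\pm a}$ and $v_{\pm b}$, so it commutes
with $H$ and $E$. It preserves the span of the $v_i$ and the span of the
$v_{-i}$. If $Xv_i=\sum_jc_{ji}v_j$, invariance of the form gives
$Xv_{-i}=-\sum_jc_{ij}v_{-j}$. By (\ref{br}),
\[
\Big[\Delta(X),\sum_iA_i\otimes B_i\Big]
=\sum_{i,j}\big(c_{ji}\,A_i\otimes B_j-c_{ij}\,A_j\otimes B_i\big)=0 .
\]
So $\Delta(X)$ commutes with (\ref{left}), which proves (i). Statement (ii)
follows from Proposition~\ref{two} with $\A_j=U(\g_j)$, since that
proposition requires no invariance of the leftmost factor.
\end{proof}

In a finite-dimensional representation of $\g_0$ the root vectors are
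nilpotent, so all the series terminate and the $\xi_k$ may be given
numerical values. The parameter-free formula of \cite{KLO} is the case
$\xi_k=1$.

As for any twist of $U(\g_0)$ \cite{D}, the chain
$\F=\F^{(p)}\cdots\F^{(0)}$ defines a triangular Hopf algebra with
$\mathcal R=\F_{21}\F^{-1}$. To first order in the parameters
$\mathcal R=1-r$, where
\[
r=\sum_{k=0}^p\xi_k\Big(\tfrac12(L_{a_ka_k}-L_{b_kb_k})\wedge L_{a_kb_k}
+\sum_{i\in I_{k+1}}L_{a_ki}\wedge L_{ib_k}\Big)
\]
and $X\wedge Y=X\otimes Y-Y\otimes X$.

\section{Improper chains in symplectic algebras}

Realize the algebra $C_N$ as the quadratic polynomials in
$Q_1,P_1,\dots,Q_N,P_N$ with the Poisson bracket $\{P_i,Q_j\}=\delta_{ij}$.
The products $Q_iP_j$ span $gl(N)$, so every chain of $sl(N)$ is a twist of
$U(C_N)$.

One may also begin with a long root. The elements
\[
H=\tfrac12Q_1P_1,\qquad E=Q_1^2,\qquad A_i=Q_1P_i,\qquad B_i=Q_1Q_i
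\qquad(i\ge2)
\]
satisfy (\ref{rel}) with $\alpha=\beta=\frac12$. For $r,s\ge2$ the element
$X=Q_rP_s$ commutes with $H$ and $E$, and $[X,A_i]=-\delta_{ri}A_s$,
$[X,B_i]=\delta_{si}B_r$. Hence $[\Delta(X),\Omega]=0$. By
Propositions~\ref{one} and~\ref{two}, this link can be followed by any
chain of the subalgebra $sl(N-1)$ on the indices $2,\dots,N$. Both kinds of
improper chain were indicated in \cite{KLO}.

\section{Example: the chain for $U(so(9))$}

Take $(a_0,b_0)=(1,-2)$ and $(a_1,b_1)=(3,-4)$, so that
$I_1=\{0,\pm3,\pm4\}$ and $I_2=\{0\}$. Put
$\sigma=\ln(1+\xi_0L_{1,-2})$ and $\tau=\ln(1+\xi_1L_{3,-4})$. In the form
(\ref{left}) the two links are
\begin{align*}
\F^{(0)}&=\exp\big(\tfrac12(L_{11}+L_{22})\otimes\sigma\big)\,
\exp\Big(\xi_0\sum_{i\in I_1}L_{1i}\otimes L_{i,-2}\,e^{-\sigma}\Big),\\
\F^{(1)}&=\exp\big(\tfrac12(L_{33}+L_{44})\otimes\tau\big)\,
\exp\big(\xi_1L_{30}\otimes L_{0,-4}\,e^{-\tau}\big).
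\end{align*}
Consider the generator $X=L_{30}$ of the second link. It sends $v_0$ to
$v_3$ and $v_{-3}$ to $-v_0$. With $A_i=L_{1i}$ and $B_i=L_{i,-2}$, the
commutators of $\Delta(X)$ with $A_i\otimes B_i$ for $i=0,3,-3$ are
\[
A_{-3}\otimes B_0+A_0\otimes B_3,\qquad -A_0\otimes B_3,\qquad
-A_{-3}\otimes B_0,
\]
and those for $i=\pm4$ vanish. The sum is zero although the separate terms
are not. This is the ``matreshka'' effect of \cite{KLO}.

\section{Conclusions}

The weights $\alpha$ and $\beta$ do not occur in (\ref{left}), and the
proof of Proposition~\ref{one} uses only their sum. One may therefore take
$H=\alpha_kL_{aa}-\beta_kL_{bb}$ in (\ref{gens}) and $\beta=\beta_k$ in
(\ref{link}), with any $\alpha_k+\beta_k=1$. In the series $A$ the trace is
removed by subtracting a multiple of $\sum_{i\in I_k}L_{ii}$, which
commutes with $\g_k$. The proof of the Theorem is unchanged, and it gives
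chains with a second free parameter in every link.

The computation of Section 3 has a simple interpretation. Put
$\Psi(\lambda)=\exp\big(\Omega/(\lambda+\xi E_2)\big)$. The step that uses
(\ref{comm}) is the case $\lambda=1$ of the dynamical twist equation
\[
\Psi_{12}(\lambda+\xi E_3)\,\Psi_{12,3}(\lambda)
=\Psi_{23}(\lambda)\,\Psi_{1,23}(\lambda)
\]
for the Heisenberg algebra. The Jordanian factor converts the shift of
$\lambda$ into a rescaling and thereby absorbs it. The same exponential,
without the term $\xi E_2$, is the normally ordered Moyal product of
\cite{AL}. The idea of passing between dynamical and constant twists is
known from the vertex--IRF transformations of \cite{EN}; see also
\cite{KMST}. No result of these papers was used above.

\begin{thebibliography}{99}

\bibitem{D} V.~G.~Drinfeld, On constant quasiclassical solutions of the
Yang--Baxter quantum equation, Soviet Math. Dokl. 28 (1983) 667.

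\bibitem{GGS} M.~Gerstenhaber, A.~Giaquinto and S.~D.~Schack, Quantum
symmetry, in: Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992.

\bibitem{O} O.~V.~Ogievetsky, Hopf structures on the Borel subalgebra of
$sl(2)$, Suppl. Rend. Circ. Mat. Palermo, Ser. II, No.~37, 185.

\bibitem{KLM} P.~P.~Kulish, V.~D.~Lyakhovsky and A.~I.~Mudrov, Extended
jordanian twists for Lie algebras, J. Math. Phys. 40 (1999) 4569,
arXiv:math/9806014.

\bibitem{KLO} P.~P.~Kulish, V.~D.~Lyakhovsky and M.~A.~del Olmo, Chains of
twists for classical Lie algebras, J. Phys. A 32 (1999) 8671,
arXiv:math/9908061.

\bibitem{AKL} D.~Ananikian, P.~Kulish and V.~Lyakhovsky, Full chains of
twists for symplectic algebras, arXiv:math/0109083.

\bibitem{T} V.~N.~Tolstoy, Chains of extended Jordanian twists for Lie
superalgebras, arXiv:math/0402433.

\bibitem{G} S.~Gelaki, Twisting of affine algebraic groups, III,
arXiv:2610.29948.

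\bibitem{M} A.~Mudrov, Twisting cocycles in fundamental representation and
triangular bicrossproduct Hopf algebras, arXiv:math/9804024.

\bibitem{AL} A.~Alekseev and A.~Lachowska, Invariant $*$-products on
coadjoint orbits and the Shapovalov pairing, arXiv:math/0308100.

\bibitem{EN} P.~Etingof and D.~Nikshych, Vertex-IRF transformations and
quantization of dynamical $r$-matrices, arXiv:math/0103079.

\bibitem{KMST} E.~Karolinsky, K.~Muzykin, A.~Stolin and V.~Tarasov,
Dynamical Yang--Baxter equations, quasi-Poisson homogeneous spaces, and
quantization, arXiv:math/0309203.

\end{thebibliography}
\end{document}
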